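# Model Selection for Treatment Choice without a Penalty: Knockout Welfare Maximization

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines the optimal oracle inequality for a planner who chooses a treatment allocation from a sieve of classes of finite VC dimension. We replace the penalty of Mbakop and Tabord-Meehan (2021) by a short sequence of pairwise hold-out comparisons. For every class in the sieve, the regret of the resulting rule is at most the approximation error plus a universal multiple of an explicit integral. We prove that this integral is, up to universal constants, the minimax regret of the least favorable class of that VC dimension. The match holds for every sample size, atomless covariate distribution, propensity score and degree of misspecification, and for every lower bound on the size of the treatment effect that stays below an eighth of the outcome range. Selection along a nested sieve therefore costs only a constant factor. The rule has no tuning parameters and does not need strict overlap.

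KEYWORDS: Treatment Choice, Oracle Inequality, Margin Condition, Limited Overlap

JEL classification codes: C14, C44, C52

## 1 Introduction

This paper asks how much welfare a planner must lose when the data have to determine both a treatment allocation and its complexity. As in Manski (2004), we judge a decision rule by its expected regret. Kitagawa and Tetenov (2018) study Empirical Welfare Maximization (EWM) over one class of allocations. Mbakop and Tabord-Meehan (2021), henceforth MT, study a sieve of classes $\mathcal G_k$ with VC dimensions $V_k$. Their main theorem shows that Penalized Welfare Maximization (PWM) balances the approximation error of $\mathcal G_k$ against a term of order $\sqrt{V_k/n}+\sqrt{k/n}$.

That theorem leaves three things open. It contains an auxiliary penalty, which MT regard as apparently unavoidable (their Remark 3.2). It cannot give rates faster than $n^{-1/2}$, and margin adaptation is not addressed (their Remark 3.4). It also requires strict overlap.

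We resolve all three with one rule, which we call Knockout Welfare Maximization (KWM). In its oracle inequality (Theorem 3.1), the estimation term for a correctly specified class is

$$\int_0^\infty \log_+\frac{m(r)}{r}\,dr,$$

where $m(r)$ is the welfare at stake in treatment effects too small to detect at regret level $r$. Misspecification enters through a one-dimensional minimization. Under strict overlap the term is at most of order $\sqrt{V_k/n}$, and it can be as small as $V_k\log(n/V_k)/n$. Our second main result (Theorem 3.3) is a matching lower bound, which holds separately for each design and each margin function.

Several papers extend the inequality of MT. Ai, Wu and Zhang (2026) allow nonlinear welfare and reduce the auxiliary penalty to $\log k/\sqrt n$. The doubly robust scores of Athey and Wager (2021) are combined with model selection by Ponomarev and Shi, and for continuous treatments by Ai, Fang and Xie (2024). To our knowledge, all such inequalities assume strict overlap and have a remainder of order at least $n^{-1/2}$. Jin et al. (2025) relax overlap for a single class through the coverage of the optimal policy, which is a different guarantee from ours.

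The closest results on fast rates come from classification. For one correctly specified class, Massart and Nédélec (2006) find the minimax rate under a hard margin. Hanneke, Wang and Xu (2026) find it under a polynomial margin, removing a logarithm that had stood for twenty years. We borrow their idea of splitting the covariate space by noise level, and both rates, in expectation, are special cases of our formula. Margin-adaptive selection is studied by Koltchinskii (2006), Blanchard and Massart (2006), Lecué (2007) and Arlot and Bartlett (2011). Their bounds pay for selection through model weights, or through logarithms of $n$ or of the number of models. We believe that the knockout rule, the formula for an arbitrary margin and design, and its lower bound are new.

Section 2 fixes notation. Section 3 presents the rule, the upper and lower bounds, and an extension to estimated propensity scores. Section 4 computes explicit rates. The proofs are in the appendices.

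## 2 Setup and Notation

The planner observes an i.i.d. sample $(Y_i,D_i,X_i)_{i=1}^n$ from $P$, with $n\ge3$. Here $X\in\mathcal X$ is a covariate, $D\in\{0,1\}$ is the treatment, and $Y=Y(D)$ is the realized potential outcome. Let $e(x)=P(D=1\mid X=x)$ and $q(x)=\min\{e(x),1-e(x)\}$.

**Assumption 2.1** (Unconfoundedness). $(Y(1),Y(0))\perp D\mid X$, and $q(x)>0$ for all $x$.

We place no lower bound on $q$. Until Section 3.4 the propensity score is known, so the planner can compute the score

$$\Gamma=\frac{YD}{e(X)}-\frac{Y(1-D)}{1-e(X)}.$$

Its conditional mean is $\tau(X)=E[Y(1)-Y(0)\mid X]$. The welfare gain from treating $G\subseteq\mathcal X$ is $W(G)=E[\Gamma\mathbf 1_G(X)]$. Its unconstrained maximum $W_{FB}$ is attained at the first-best allocation $G_{FB}=\{\tau\ge0\}$, and

$$W_{FB}-W(G)=\int_{G\triangle G_{FB}}|\tau|\,dP_X. \tag{2.1}$$

Let $\mathcal G$ be the class of feasible allocations, and write $W^*_{\mathcal H}=\sup_{G\in\mathcal H}W(G)$ for any class $\mathcal H$. A decision rule $\hat G$ takes values in $\mathcal G$, and its regret is $E[W^*_{\mathcal G}-W(\hat G)]$. An EWM rule on a given subsample and class maximizes the subsample average of $\Gamma_i\mathbf 1_G(X_i)$ over that class.

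Classes over which we maximize are taken to be countable, to avoid questions of measurability. The letters $C$ and $c$ denote positive universal constants, which may change between occurrences. We write $\log_+=\max\{\log,0\}$.

## 3 Knockout Welfare Maximization

### 3.1 Penalized Welfare Maximization: a Review and Some Motivation

**Assumption 3.1** (Bounded Outcomes). $|Y(0)|,|Y(1)|\le M/2$.

Suppose that $q\ge\kappa>0$, and let $\mathcal G_1\subseteq\mathcal G_2\subseteq\dots\subseteq\mathcal G$. With their holdout or Rademacher penalty, Theorem 3.1 of MT gives

$$E[W^*_{\mathcal G}-W(\hat G_{PWM})]\le\inf_k\Big[W^*_{\mathcal G}-W^*_{\mathcal G_k}+C\frac M\kappa\sqrt{\frac{V_k}n}+\sqrt{\frac kn}\Big]+\frac{C(M,\kappa)}{\sqrt n}. \tag{3.1}$$

The term $\sqrt{k/n}$ is part of the PWM objective, and it can slow the rule down.

**Example 3.1.** Let $e=1/2$, $\mathcal G_1=\{\emptyset\}$ and $\mathcal G_2=\{\emptyset,B\}$. Let $Y(0)=0$, and let $Y(1)$ equal $M/2$ on $B$ and $-M/2$ elsewhere. For large $n$, choose $P_X(B)$ so that $W(B)=1/(5\sqrt n)$. Holdout PWM with the auxiliary term selects $B$ only if the holdout estimate of $W(B)$ is at least $(\sqrt2-1)/\sqrt n$. This estimate is nonnegative, so by Markov's inequality the event has probability below $1/2$. Regret is therefore at least $1/(10\sqrt n)$. Corollary 4.1 will show that KWM has regret $O(\log n/n)$ here. ∎

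### 3.2 Knockout Welfare Maximization: General Results

Let $\mathcal G_1,\mathcal G_2,\dots$ be a finite or infinite sequence of nonempty subclasses of $\mathcal G$. Take three disjoint subsamples of size $N=\lfloor n/3\rfloor$. Let $J$ be the largest integer with $2^{J+1}\le N+1$, and put $n_j=2^{J-j}$. In the third subsample, fix disjoint blocks $I_0,\dots,I_{J-1}$ with $|I_j|=n_j$. The KWM rule has three steps.

1. On the first subsample, compute an EWM rule $\hat G_k$ in each class $\mathcal G_k$.
2. On the second subsample, for $j=0,\dots,J$, compute an EWM rule $H_j$ in the finite class $\{\hat G_k:k\le2^{2^j}\}$.
3. Set $F_J=H_J$. For $j=J-1,\dots,0$, reduce the largest absolute score in $I_j$ to the second largest, keeping its sign. Let $F_j$ be whichever of $H_j$ and $F_{j+1}$ has the higher empirical welfare on $I_j$ with these scores. Ties go to $H_j$.

The output is $\hat G_{KWM}=F_0$. The candidate representing $\hat G_k$ enters at round $j\approx\log_2\log_2k$. It then faces at most $j+1$ comparisons, on blocks that double in size, however many larger classes there are. This is what replaces the penalty. Shrinking one score per block keeps extreme weights from doing fresh damage in every round.

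We now define the rate. For $d,r>0$ and a measurable $h:\mathcal X\to[0,M]$, let

$$\delta_r(x)=\min\Big\{M,\frac{M^2d}{n\,r\,q(x)}\Big\},\qquad m(r)=E\big[\delta_r(X)\mathbf 1\{h(X)\le\delta_r(X)\}\big], \tag{3.2}$$

$$\Psi(d,h)=\int_0^\infty\log_+\frac{m(r)}r\,dr,\qquad \Phi(d,h)=\inf\{r>0:m(r)\le r\}. \tag{3.3}$$

For $a\ge0$, let

$$\Psi(d,h,a)=\inf_{0<\theta\le1}\big[\theta a+\Psi(d,\theta h)\big],$$

and define $\Phi(d,h,a)$ in the same way. Both are nondecreasing in $d$ and $a$ and nonincreasing in $h$. We have $\Phi\le\Psi\le M$ and $\Psi(d,h,0)=\Psi(d,h)$.

To interpret (3.2), divide a regret of $r$ among $d$ decisions. A group of mass $p$ with effect $\delta$ has stake $p\delta$, and the sign of its effect is undetectable when $npq\delta^2\lesssim M^2$. Setting $p\delta=r/d$ gives $\delta\lesssim\delta_r$. Thus $m(r)/r$ counts the undetectable groups per decision that are compatible with $|\tau|\ge h$. Its logarithm is the cost of searching among them.

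**Assumption 3.2.** The VC dimension of $\mathcal G_k$ is at most an integer $V_k\ge\ell_k:=\log_2(2k)$.

**Remark 3.1.** The rule does not use the numbers $V_k$, and the condition $V_k\ge\ell_k$ holds whenever they are positive and strictly increasing. For a nested sieve it is no restriction. Let $v_1<v_2<\cdots$ be the distinct values of $\max\{1,\mathrm{VC}(\mathcal G_k)\}$, and replace the classes with value $v_i$ by their union. A finite set shattered by the union of a chain is shattered by one of its members. So the $i$th new class has VC dimension at most $v_i$, and $v_i\ge i\ge\ell_i$. After this merging, the theorem below holds for every original class with $V_k=\max\{1,\mathrm{VC}(\mathcal G_k)\}$. ∎

**Theorem 3.1.** *Under Assumptions 2.1, 3.1 and 3.2, with $A_k=W_{FB}-W^*_{\mathcal G_k}$,*

$$E[W^*_{\mathcal G}-W(\hat G_{KWM})]\le\inf_k\Big[W^*_{\mathcal G}-W^*_{\mathcal G_k}+C\,\Psi(V_k,|\tau|,A_k)\Big].$$

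No margin condition is assumed. Since $m(r)\le M^2dE[1/q]/(nr)$ for every $h$, letting $\theta\to0$ gives

$$\Psi(d,h,a)\le2M\sqrt{dE[1/q]/n}. \tag{3.4}$$

When $q\ge\kappa$, the three estimation terms in (3.1) are therefore replaced by at most $CM\sqrt{V_k/(\kappa n)}$. A bound of this kind also holds for unbounded outcomes.

**Proposition 3.1.** *Under Assumptions 2.1 and 3.2, if $E|\Gamma|^p<\infty$ for some $p\in(1,2]$, then*

$$E[W^*_{\mathcal G}-W(\hat G_{KWM})]\le\inf_k\Big[W^*_{\mathcal G}-W^*_{\mathcal G_k}+C(E|\Gamma|^p)^{1/p}(V_k/n)^{1-1/p}\Big].$$

MT state their theorem in terms of an expected penalty, which bounds the estimation error of $\hat G_k$ and may be smaller than its VC bound. Our next result compares KWM with the actual regret of $\hat G_k$.

**Theorem 3.2.** *Let Assumptions 2.1 and 3.1 hold, and let the $\hat G_k$ in Step 1 be any decision rules computed from the first subsample. With $a_k=E[W_{FB}-W(\hat G_k)]$,*

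$$E[W^*_{\mathcal G}-W(\hat G_{KWM})]\le\inf_k\Big[E[W^*_{\mathcal G}-W(\hat G_k)]+C\,\Phi(\ell_k,|\tau|,a_k)\Big].$$

By (3.4), the last term is at most $CM\sqrt{\ell_k/(\kappa n)}$ when $q\ge\kappa$.

### 3.3 Knockout Welfare Maximization: Optimality

Fix $P_X$ and $e(\cdot)$. Let $\mathcal P(\mathcal G,h,a)$ be the set of distributions with this covariate law and propensity score that satisfy Assumptions 2.1 and 3.1, $|\tau|\ge h$, and $W_{FB}-W^*_{\mathcal G}\le a$. Define the minimax regret

$$\mathcal R_n(\mathcal G,h,a)=\inf_{\hat G}\ \sup_{P\in\mathcal P(\mathcal G,h,a)}E[W^*_{\mathcal G}-W(\hat G)].$$

The infimum is over all rules with values in $\mathcal G$. They may be randomized and may use $P_X$, $e$, $h$ and $a$.

**Theorem 3.3.** *Let $P_X$ be atomless, $0<e<1$, $0\le h\le M/8$ and $a\ge0$. For every integer $V\ge1$,*

$$c\,\Psi(V,h,a)\le\sup_{\mathrm{VC}(\mathcal G)\le V}\mathcal R_n(\mathcal G,h,a)\le C\,\Psi(V,h,a),$$

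$$c\,\Phi(V,h,a)\le\sup_{|\mathcal G|\le2^V}\mathcal R_n(\mathcal G,h,a)\le C\,\Phi(V,h,a).$$

By the first line, the estimation term of Theorem 3.1 cannot be improved, even by a planner who is told the right class and the margin. The second line, applied to a sequence of $2^V$ singleton classes, shows the same for the remainder of Theorem 3.2.

**Remark 3.2.** Some cap on $h$ is needed, because outcomes are noiseless when $|\tau|=M$. The proof for $a>0$ uses the requirement that the rule be feasible. In classification, rules that may leave the class can gain a logarithmic factor (Hanneke, Larsen and Zhivotovskiy, 2024; Mathiasen, Qian and Zhivotovskiy, 2026). ∎

One might hope to replace $\Psi$ in Theorem 3.1 by the minimax regret of the particular class $\mathcal G_k$. This is impossible.

**Proposition 3.2.** *Let $e=1/2$, $\mathcal G_1=\{\emptyset\}$ and $\mathcal G_2=\mathcal G=\{\emptyset,\mathcal X\}$. Under Assumptions 2.1 and 3.1, no sequence of rules has maximum regret $O(n^{-1/2})$ over all $P$ and $o(n^{-1/2})$ over those $P$ with $G_{FB}\in\mathcal G_1$.*

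### 3.4 Knockout Welfare Maximization: Estimated Propensity Score

Let $\mu_t(x)=E[Y(t)\mid X=x]$. Suppose that $\hat e,\hat\mu_0,\hat\mu_1$ are estimated on an independent sample, on which we condition. Following Athey and Wager (2021), we use the doubly robust score

$$\hat\Gamma=\hat\mu_1-\hat\mu_0+\frac{D(Y-\hat\mu_1)}{\hat e}-\frac{(1-D)(Y-\hat\mu_0)}{1-\hat e}.$$

Its conditional mean is $\tau+\beta$, where

$$\beta=(\hat e-e)\Big[\frac{\hat\mu_1-\mu_1}{\hat e}+\frac{\hat\mu_0-\mu_0}{1-\hat e}\Big].$$

**Assumption 3.3.** $|\hat\mu_0|,|\hat\mu_1|\le M/2$, and for some $L\ge1$ we have $\hat e\ge e/L$ and $1-\hat e\ge(1-e)/L$.

**Theorem 3.4.** *Under Assumptions 2.1 and 3.1–3.3, the regret of KWM computed with $\hat\Gamma$ is at most*

$$\inf_{k,\ 0<\theta\le1}\Big[W^*_{\mathcal G}-W^*_{\mathcal G_k}+C\Big(\theta A_k+L^2\,\Psi(V_k,\theta|\tau|)+E\big(|\beta|-\theta|\tau|/2\big)_+\Big)\Big].$$

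The extra term is at most $E|\beta|$, which involves only products of estimation errors. Bias matters only where it exceeds a fraction of the treatment effect.

## 4 An Application using Margin and Overlap Conditions

We maintain the assumptions of Theorem 3.1 and evaluate its bound in two settings. KWM uses none of the parameters introduced below.

**Corollary 4.1.** *Suppose that $q\ge\kappa$, and put $\epsilon=V_k/(\kappa n)$. Let $\alpha,\eta>0$.*

*(i) If $P(|\tau|\le Mu)\le(u/\eta)^\alpha$ for all $u>0$, then*

$$\Psi(V_k,|\tau|,A_k)\le(3+\alpha)M\max\Big\{\eta^{-\frac\alpha{2+\alpha}}\epsilon^{\frac{1+\alpha}{2+\alpha}},\ \sqrt\epsilon\,\Big(\frac{A_k}{M\eta}\Big)^{\frac\alpha{2+2\alpha}}\Big\}.$$

*(ii) If $|\tau|\ge M\eta$, then $\Psi(V_k,|\tau|,A_k)\le2\max\{s,\sqrt{sA_k}\}$, where $s=M(\epsilon/\eta)\big(2+\log_+(\eta^2/\epsilon)\big)$.*

When $A_k=0$, part (i) is the single-class rate of Kitagawa and Tetenov (2018) and Hanneke, Wang and Xu (2026), and part (ii) is that of Massart and Nédélec (2006). KWM attains both over an infinite sieve with no additional logarithm. The second term in (i) has the form that Lecué (2007) found for finite classes.

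We next let the propensity score approach zero or one.

**Corollary 4.2.** *Let $\alpha,\gamma>0$ and $K\ge\max\{2^\gamma,8^\alpha\}$. Suppose that $P(q\le u)\le Ku^\gamma$ and $P(|\tau|\le Mu)\le Ku^\alpha$ for all $u>0$. If $A_k=0$ and $\epsilon=V_k/n\le1$, the regret of KWM is at most a constant depending on $(K,\alpha,\gamma)$ times*

$$M\times\begin{cases}\epsilon^{\gamma/(1+\gamma)},&\gamma<1,\\[2pt] \sqrt{\epsilon\,(1+\log(1/\epsilon))},&\gamma=1,\\[2pt] \epsilon^{\gamma(1+\alpha)/(\alpha+2\gamma+\alpha\gamma)},&\gamma>1.\end{cases}$$

*In each case there is a class of VC dimension at most $V_k$ for which every rule has maximum regret of at least this order under these conditions.*

The margin condition therefore improves the exponent if and only if $\gamma>1$.

## References

Ai, C., Y. Fang and H. Xie (2024). Data-driven policy learning for continuous treatments. arXiv:2402.02535.

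Ai, C., Z. Wu and Z. Zhang (2026). Data-automated policy learning for nonlinear welfare. arXiv:2606.01659.

Arias-Castro, E., E. Candès, H. Helgason and O. Zeitouni (2008). Searching for a trail of evidence in a maze. *Annals of Statistics* 36.

Arlot, S. and P. Bartlett (2011). Margin-adaptive model selection in statistical learning. *Bernoulli* 17.

Athey, S. and S. Wager (2021). Policy learning with observational data. *Econometrica* 89.

Blanchard, G. and P. Massart (2006). Discussion of Koltchinskii (2006). *Annals of Statistics* 34.

Chernozhukov, V., D. Chetverikov and K. Kato (2014). Gaussian approximation of suprema of empirical processes. *Annals of Statistics* 42.

Hanneke, S., K. G. Larsen and N. Zhivotovskiy (2024). Revisiting agnostic PAC learning. *FOCS*.

Hanneke, S., H. Wang and M. Xu (2026). Optimal learning under Tsybakov noise. arXiv:2608.08416.

Haussler, D. (1995). Sphere packing numbers for subsets of the Boolean $n$-cube with bounded Vapnik–Chervonenkis dimension. *Journal of Combinatorial Theory A* 69.

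Jin, Y., Z. Ren, Z. Yang and Z. Wang (2025). Policy learning "without" overlap: pessimism and generalized empirical Bernstein's inequality. *Annals of Statistics* 53.

Kitagawa, T. and A. Tetenov (2018). Who should be treated? Empirical welfare maximization methods for treatment choice. *Econometrica* 86.

Klein, T. and E. Rio (2005). Concentration around the mean for maxima of empirical processes. *Annals of Probability* 33.

Koltchinskii, V. (2006). Local Rademacher complexities and oracle inequalities in risk minimization. *Annals of Statistics* 34.

Lecué, G. (2007). Optimal rates of aggregation in classification under low noise assumption. *Bernoulli* 13.

Manski, C. (2004). Statistical treatment rules for heterogeneous populations. *Econometrica* 72.

Massart, P. and É. Nédélec (2006). Risk bounds for statistical learning. *Annals of Statistics* 34.

Mathiasen, M. E., J. Qian and N. Zhivotovskiy (2026). An optimal agnostic PAC algorithm. arXiv:2608.06363.

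Mbakop, E. and M. Tabord-Meehan (2021). Model selection for treatment choice: penalized welfare maximization. *Econometrica* 89. arXiv:1609.03167.

Ponomarev, K. and L. Shi. Working paper on model selection in doubly robust policy learning.

## Appendix A: Proofs of Main Results

### A.1 Upper Bounds

We work with a general score. Let $(X_i,\Gamma_i)$ be i.i.d. with $E|\Gamma|<\infty$, and let $\mathcal E(G)=\bar W-E[\Gamma\mathbf 1_G(X)]$ for some constant $\bar W$. Fix $\theta\in(0,1]$ and a measurable $b:\mathcal X\to(0,\infty]$ with $|\Gamma|\le b(X)$. Put $\nu(B)=E[\Gamma^2/b(X);X\in B]$. Through Proposition A.1 we assume that

$$\nu(G\triangle G')\le\theta\big(\mathcal E(G)+\mathcal E(G')\big)\qquad\text{for all }G,G'\in\mathcal G. \tag{A.1}$$

In particular $\mathcal E\ge0$ on $\mathcal G$. For $\epsilon>0$ let

$$\bar m_\epsilon(r)=E\big[\min\{|\Gamma|,\epsilon\Gamma^2/r\};\ b(X)\ge r/\epsilon\big].$$

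Define $\psi_\epsilon$ and $\phi_\epsilon$ from $\bar m_\epsilon$ as $\Psi$ and $\Phi$ are defined from $m$ in (3.3). We write $Pf$ for an expectation and $P_Nf$ for an average over $N$ observations.

**Lemma A.1.** *(i) We have $\phi_\epsilon\le\psi_\epsilon$, and both are nondecreasing in $\epsilon$. For $L\ge1$, $\phi_{L\epsilon}\le L\phi_\epsilon$ and $\psi_{L\epsilon}\le L\psi_\epsilon$.*

*(ii) If $R>\phi_\epsilon$ and $T=R/\epsilon$, then*

$$E[|\Gamma|;|\Gamma|>T]\le R,\qquad E[\min\{|\Gamma|,T\}^2;\ b(X)\ge T]\le TR.$$

*Proof.* The function $\bar m_\epsilon$ is nonincreasing. If $0<R<\phi_\epsilon$, then $\bar m_\epsilon>R$ on $(0,R]$, so $\psi_\epsilon\ge\int_0^R\log(R/r)\,dr=R$. The rest of (i) follows from $\bar m_{L\epsilon}(r)=\bar m_\epsilon(r/L)$. The same arguments apply to $\Phi$ and $\Psi$.

For (ii), we have $\bar m_\epsilon(R)=E[\min\{|\Gamma|,\Gamma^2/T\};b(X)\ge T]\le R$. The first bound follows because $|\Gamma|>T$ implies $b(X)>T$. The second follows from $\min\{|\Gamma|,T\}^2\le T\min\{|\Gamma|,\Gamma^2/T\}$. ∎

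We use three published facts. Let $\mathcal F$ be a countable class with envelope $F\le1$ and $\sup_fPf^2\le\sigma^2$, and let $Z=\sup_f(P_N-P)f$.

- **(F1)** (Haussler, 1995.) For $0<u\le1$ and any probability measure $Q$, a class of sets of VC dimension at most $d$ has $L_1(Q)$ covering number at most $\mathrm e(d+1)(2\mathrm e/u)^d$ at radius $u$.
- **(F2)** (Chernozhukov, Chetverikov and Kato, 2014, Corollary 5.1.) Suppose that $0<\sigma^2\le PF^2$. Suppose also that for all finitely supported $Q$ and $0<u\le1$, the $L_2(Q)$ covering number of $\mathcal F$ at radius $u\|F\|_{Q,2}$ is at most $(A/u)^v$, where $A\ge\mathrm e$ and $v\ge1$. Then $EZ\le C\big(\sqrt{v\sigma^2\Lambda_0/N}+v\Lambda_0/N\big)$, where $\Lambda_0=\log(A\|F\|_{P,2}/\sigma)$.
- **(F3)** (Klein and Rio, 2005, Corollary 1.1, applied to $(f-Pf)/2$.) $\mathrm{Var}(Z)\le(\sigma^2+4EZ)/N$.

**Lemma A.2.** *Let $d\ge1$ be an integer, $\epsilon=d/N$ and $G_0\in\mathcal H$. Let $g$ be a function of $(X,\Gamma)$ with $|g|\le t$. Put $f_G=g\,(\mathbf 1_G-\mathbf 1_{G_0})$ and*

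$$\Omega(g,t)=E\sup_{G\in\mathcal H}\Big[(P_N-P)f_G-\frac{Pf_G^2}{3t}\Big].$$

*If $|\mathcal H|\le2^d$, then $\Omega(g,t)\le3\epsilon t$. If $\mathrm{VC}(\mathcal H)\le d$, then $\Omega(g,t)\le C\epsilon t\log\big(\mathrm e+Pg^2/(\epsilon t^2)\big)$.*

*Proof.* By scaling, take $t=1$. Since $\mathrm e^y\le1+y+y^2$ for $|y|\le1$,

$$E\exp\Big\{\frac N3\big[(P_N-P)f_G-Pf_G^2/3\big]\Big\}\le1.$$

Summing over $G$ and applying Jensen's inequality proves the first claim.

For the second, we may assume $s=Pg^2>0$. Put $\Lambda=\log(\mathrm e+s/\epsilon)$ and

$$Z(v)=\sup\{(P_N-P)f_G:Pf_G^2\le v\}\ge0.$$

Apply (F1) to the measure proportional to $g^2dQ$. With envelope $|g|$, the covering numbers in (F2) are then at most $(2\mathrm e/u)^{2d}$. Taking $\sigma^2=\min\{v,s\}$ gives $EZ(v)\le C(\sqrt{\epsilon v\Lambda}+\epsilon\Lambda)$ for all $v\ge\epsilon$. Hence there is a universal $C_1\ge1$ such that $EZ(v)\le v/12$ whenever $v\ge v_0:=C_1\epsilon\Lambda$.

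Let $v_l=2^lv_0$. If $v_{l-1}<Pf_G^2\le v_l$, the subtracted term is at least $v_l/6$. At most $3\Lambda$ of these shells are nonempty, since $Pf_G^2\le s$. By $(y-z)_+\le y^2/(4z)$ and (F3),

$$E\big(Z(v_l)-v_l/6\big)_+\le E\big(Z(v_l)-EZ(v_l)-v_l/12\big)_+\le\frac{3\,\mathrm{Var}\,Z(v_l)}{v_l}\le\frac4N.$$

Therefore $\Omega(g,1)\le EZ(v_0)+12\Lambda/N\le C\epsilon\Lambda$. ∎

**Lemma A.3.** *Let $\hat H$ be an EWM rule over $\mathcal H\subseteq\mathcal G$ on $N$ observations, and let $d\ge1$ be an integer. If $\mathrm{VC}(\mathcal H)\le d$, then*

$$E\,\mathcal E(\hat H)\le(1+\theta)\inf_{\mathcal H}\mathcal E+C\psi_{d/N}.$$

*If $|\mathcal H|\le2^d$, the same holds with $\phi_{d/N}$ in place of $\psi_{d/N}$.*

*Proof.* Fix $G_0\in\mathcal H$, put $\epsilon=d/N$, and let

$$U=\sup_{G\in\mathcal H}\big[(P_N-P)\,\Gamma(\mathbf 1_G-\mathbf 1_{G_0})-\nu(G\triangle G_0)/3\big].$$

The empirical welfare of $\hat H$ is at least that of $G_0$. So (A.1) gives

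$$\mathcal E(\hat H)-\mathcal E(G_0)\le U+\tfrac\theta3\big(\mathcal E(\hat H)+\mathcal E(G_0)\big),$$

and hence $\mathcal E(\hat H)\le(1+\theta)\mathcal E(G_0)+\frac32U$. It suffices to prove $EU\le CR$ for every $R>\psi_\epsilon$, or for every $R>\phi_\epsilon$ in the finite case.

Let $T=R/\epsilon$, and split the score as

$$\Gamma=\Gamma\mathbf 1\{|\Gamma|>T\}+g_*+\Gamma\mathbf 1\{b<T\},\qquad g_*=\Gamma\mathbf 1\{|\Gamma|\le T\le b\}.$$

By Lemma A.1(ii), the first part contributes at most $2R$ to $EU$, and $Pg_*^2\le TR=\epsilon T^2$. The second part thus contributes at most $\Omega(g_*,T)+R/3\le CR$. We use the subtracted term $\nu/3$ only for the third part.

In the finite case, $\nu(B)\ge E[\Gamma^2;b<T,X\in B]/T$. The third part therefore contributes at most $\Omega(\Gamma\mathbf 1\{b<T\},T)\le3R$.

In the VC case, for $j\ge0$ let $t_j=2^{-j}T$, $r_j=2^{-j}R$ and $g_j=\Gamma\mathbf 1\{t_{j+1}\le b<t_j\}$. Then $|g_j|\le t_j$,

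$$\nu(B)\ge\sum_jP[g_j^2\mathbf 1_B]/t_j,\qquad\text{and}\qquad Pg_j^2/t_j\le\bar m_\epsilon(r_{j+1}).$$

The third part contributes at most

$$\sum_j\Omega(g_j,t_j)\le C\sum_jr_j\Big(2+\log_+\frac{\bar m_\epsilon(r_{j+1})}{r_j}\Big)\le C(4R+4\psi_\epsilon).$$

For the last step, the $j$th logarithm is at most $\log_+(\bar m_\epsilon(r)/r)$ throughout $[r_{j+2},r_{j+1}]$, an interval of length $r_j/4$. ∎

The next lemma controls the knockout step.

**Lemma A.4.** *For any fixed $H_0,\dots,H_J\in\mathcal G$ and any $0\le i\le J$, the output of Step 3 satisfies*

$$E\,\mathcal E(F_0)\le\mathrm e^{7\theta}\big(\mathcal E(H_i)+45\,\phi_{1/n_i}\big).$$

*Proof.* Fix $R>\phi_{1/n_i}$, and put $T=Rn_i$ and $c_j=2^{j-i}$, so that $T/n_j=c_jR$. For $x>0$ let

$$\Gamma_x=\mathrm{sign}(\Gamma)\mathbf 1\{|\Gamma|>x\},\qquad p(x)=P(|\Gamma|>x).$$

Then $\Gamma=\int_0^\infty\Gamma_x\,dx$, and $\int_T^\infty p(x)\,dx\le R$ by Lemma A.1(ii).

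Let $L_j=\{x>T:n_jp(x)<1\}$. These are the levels that block $I_j$ rarely reaches. We remove them from the criterion by defining

$$\mathcal E_j(G)=\mathcal E(G)+\int_{L_j}\big(P[\Gamma_x\mathbf 1_G]+p(x)\big)\,dx.$$

The integrand lies in $[0,2p(x)]$, and $L_j$ grows with $j$. Hence

$$\mathcal E\le\mathcal E_0\le\mathcal E_1\le\dots\le\mathcal E_J\le\mathcal E+2R. \tag{A.2}$$

Consider a round $j\le i$, and condition on the rounds already played. Label the two contestants $G,G'$ so that $u:=\mathcal E_j(G)\le\mathcal E_j(G')=:u+y$. With $f=\mathbf 1_G-\mathbf 1_{G'}$,

$$y=\int_{(0,\infty)\setminus L_j}P[\Gamma_xf]\,dx.$$

Let $N_x$ count the scores in $I_j$ whose absolute value exceeds $x$. The second largest absolute score exceeds $x$ exactly when $N_x\ge2$. So the empirical advantage of $G$ in this round is

$$S=\int_0^\infty\mathbf 1\{N_x\ge2\}\,P_{n_j}[\Gamma_xf]\,dx.$$

Write $S=y+\xi+\zeta$, where $\xi=(P_{n_j}-P)\big[\mathrm{sign}(\Gamma)\min\{|\Gamma|,T\}f\big]$. We bound the integrand of $\zeta$ in three ranges.

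- For $x\le T$, its absolute value is at most $1/n_j$.
- For $x\in L_j$, its expected absolute value is at most $E[N_x(N_x-1)]/n_j\le n_jp(x)^2$.
- For the remaining $x$, its expected absolute value is at most $\sqrt{p(x)/n_j}+1/n_j\le2\sqrt{p(x)/n_j}$.

Let $\omega(s)=s$ for $s<1$ and $\omega(s)=2/\sqrt s$ for $s\ge1$. We have shown that

$$E|\zeta|\le z_j:=c_jR+\int_T^\infty p(x)\,\omega\big(n_jp(x)\big)\,dx.$$

The $n_j$ are distinct powers of two, so $\sum_j\omega(n_jp)\le2+2/(1-2^{-1/2})<9$ for every $p$. Thus $\sum_{j\le i}z_j\le11R$.

Next, split the variance of $\xi$ according to whether $b<T$. By Lemma A.1(ii), (A.1) and (A.2),

$$\mathrm{Var}(\xi)\le\frac T{n_j}\big(\nu(G\triangle G')+R\big)\le c_jR\,(2\theta u+y+R)\le c_j(R+\theta u)^2+c_jRy.$$

If $y>0$, then $G'$ wins only if $|\xi|\ge y/2$ or $|\zeta|\ge y/2$. The inequalities of Markov and Chebyshev give

$$y\,P(G'\text{ wins})\le2z_j+\min\Big\{y,\frac{4\,\mathrm{Var}(\xi)}y\Big\}\le2z_j+2\sqrt{c_j}\,(R+\theta u)+4c_jR.$$

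Since $c_j\le1$, the conditional expectation of $\mathcal E_j(F_j)$ is at most

$$(1+2\theta\sqrt{c_j})\,u+2z_j+6\sqrt{c_j}\,R.$$

In round $i$ we have $u\le\mathcal E_i(H_i)\le\mathcal E(H_i)+2R$. If $i=J$ there is no such round, and $F_J=H_J$. In a round $j<i$ we have $u\le\mathcal E_{j+1}(F_{j+1})$ by (A.2). Iterating, and using $\sum_{j\le i}\sqrt{c_j}<3.5$, we obtain

$$E\,\mathcal E(F_0)\le\mathrm e^{7\theta}\big(\mathcal E(H_i)+2R+22R+21R\big).$$

Now let $R$ decrease to $\phi_{1/n_i}$. ∎

**Proposition A.1.** *For any first-step rules and every $k$,*

$$E\,\mathcal E(\hat G_{KWM})\le(1+C\theta)\,E\,\mathcal E(\hat G_k)+C\phi_{\ell_k/n}. \tag{A.3}$$

*If the first step uses EWM and Assumption 3.2 holds, then*

$$E\,\mathcal E(\hat G_{KWM})\le(1+C\theta)\inf_{\mathcal G_k}\mathcal E+C\psi_{V_k/n}. \tag{A.4}$$

*Proof.* We have $N\ge n/5$ and $2^J>n/12$. Let $i\ge0$ be the smallest integer with $k\le2^{2^i}$, so that $2^i\le2\ell_k$.

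Suppose that $i\le J$. Conditionally on the first subsample, the finite case of Lemma A.3 applies to $H_i$. It gives $E\,\mathcal E(H_i)\le(1+\theta)E\,\mathcal E(\hat G_k)+C\phi_{2^i/N}$. Now apply Lemma A.4 conditionally on the first two subsamples. Both $2^i/N$ and $1/n_i$ are at most $24\ell_k/n$, so Lemma A.1(i) yields (A.3).

If $i>J$, then $\ell_k/n>1/12$. Lemma A.1(ii) then gives $E|\Gamma|\le T+R\le13R$ for every $R>\phi_{\ell_k/n}$. Any two values of $\mathcal E$ differ by at most $E|\Gamma|$, so (A.3) holds again.

Finally, (A.4) follows from (A.3), the VC case of Lemma A.3, and Lemma A.1(i). ∎

**Proof of Theorems 3.1 and 3.2.** We have $|\tau|\le M$, $|\Gamma|\le M/q$ and $E[|\Gamma|\mid X]\le M$. Hence $E[\Gamma^2\mid X]\le M^2/q$. Given $\theta$, choose

$$\bar W=W_{FB},\qquad b=\frac{M^2}{\theta q|\tau|}\ge\frac Mq,$$

with $b=\infty$ where $\tau=0$. Then $\nu(B)\le\theta\int_B|\tau|\,dP_X$, so (2.1) implies (A.1).

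For $\epsilon=d/n$, the event $b\ge r/\epsilon$ is the event $\theta|\tau|\le\delta_r$. Also $E[\min\{|\Gamma|,\epsilon\Gamma^2/r\}\mid X]\le\delta_r$. It follows that $\psi_{d/n}\le\Psi(d,\theta|\tau|)$ and $\phi_{d/n}\le\Phi(d,\theta|\tau|)$. Insert these bounds in (A.4) and (A.3), and subtract $W_{FB}-W^*_{\mathcal G}$. The rule does not depend on $k$ or $\theta$, so we may take the infimum over both. ∎

**Proof of Proposition 3.1.** Take $\bar W=W_{FB}$ and $b=\infty$. Then $\nu=0$, and (A.1) holds for every $\theta$. Since $\bar m_\epsilon(r)\le(\epsilon/r)^{p-1}E|\Gamma|^p$, integration gives $\psi_\epsilon\le p\,(E|\Gamma|^p)^{1/p}\epsilon^{1-1/p}$. Let $\theta\to0$ in (A.4). ∎

**Proof of Theorem 3.4.** With $K=3L$, we have $|\hat\Gamma|\le KM/q$ and $E[|\hat\Gamma|\mid X]\le KM$. Put $B_\theta=E(|\beta|-\theta|\tau|/2)_+$ and $\mathcal D(G)=W_{FB}-W(G)$. Apply the general setting to $\hat\Gamma$, with

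$$\mathcal E(G)=B_\theta+E[\hat\Gamma(\mathbf 1_{G_{FB}}-\mathbf 1_G)],\qquad b=\frac{2K^2M^2}{\theta q|\tau|}.$$

By (2.1),

$$(1-\theta/2)\,\mathcal D\le\mathcal E\le(1+\theta/2)\,\mathcal D+2B_\theta. \tag{A.5}$$

Since $\nu(G\triangle G')\le\frac\theta2(\mathcal D(G)+\mathcal D(G'))$, condition (A.1) holds. With $h=\theta|\tau|$ in (3.2), we have $\bar m_{d/n}(r)\le K\,m\big(r/(2K^2)\big)$. A change of variable gives $\psi_{d/n}\le2K^2\Psi(d,\theta|\tau|)$. Combine this with (A.4) and (A.5), using $(1-\theta/2)^{-1}\le1+\theta$. ∎

### A.2 Lower Bounds

**Proof of Theorem 3.3.** The upper bounds follow from Lemma A.3 on the full sample, with $\bar W$ and $b$ chosen as in the proof of Theorem 3.1.

For the lower bounds, scale so that $M=1$. We build $V$ trees of covariate cells, and let each allocation treat one path in each tree. A wrong choice at the top of a tree then loses welfare at every scale of the integral (3.3). We combine Assouad's method with a second-moment calculation for random paths, as in Arias-Castro et al. (2008). For the misspecified case we adapt an idea of Hanneke, Larsen and Zhivotovskiy (2024), and force every feasible allocation to treat a harmful region.

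*Step 1: scales.* Fix $\theta\in(0,1]$, and define $\delta_r$ and $m$ from $(V,\theta h)$. For $j\ge0$ let

$$N_j=2^{2^j},\qquad r_j=\sup\{r:m(r)\ge N_j^2r\}.$$

The function $m$ is nonincreasing and left-continuous, and it equals one near zero. Hence $0<r_j\le N_j^{-2}$ and $m(r_j)\ge N_j^2r_j$.

If $r<\Phi(V,\theta h)$, then $m(r/4)>r$. So $\Phi(V,\theta h)\le4r_0$. The integrand in (3.3) therefore vanishes beyond $4r_0$. It is at most $\log4$ on $(r_0,4r_0]$, and at most $2^{j+2}\log2$ on $(r_{j+1},r_j]$. Thus $\Psi(V,\theta h)\le7\sum_j2^jr_j$.

Put $\Sigma=\sum_{j\le\bar J}2^jr_j$. For the first claim of the theorem, choose a finite $\bar J$ with $\Sigma\ge\Psi(V,\theta h)/8$. For the second, choose $\bar J=0$, so that $\Sigma\ge\Phi(V,\theta h)/8$.

*Step 2: the class.* Let $0<\lambda\le1/2$ and $U_j=\{\theta h\le\delta_{r_j}\}$. We construct disjoint cells $C_{v,u}\subseteq U_j$, indexed by $v\le V$, $j\le\bar J$ and $u\in\{0,1\}^{2^j}$, such that

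$$\int_{C_{v,u}}\delta_{r_j}\,dP_X=\frac{\lambda2^jr_j}V,\qquad\int_{C_{v,u}}h\,dP_X\ \text{ depends only on }j. \tag{A.6}$$

By Lyapunov's convexity theorem, finitely many finite atomless measures can be divided simultaneously in any prescribed proportions. Apply this to the measures $\delta_{r_j}\mathbf 1_{U_j}dP_X$ and $h\mathbf 1_{U_j}dP_X$ for $j\le\bar J$. Give each index at level $j$ the proportion $\lambda2^jr_j/(Vm(r_j))$, and intersect its set with $U_j$. This is possible because the proportions sum to at most $\lambda\sum_j2^j/N_j<1$.

Since $q\delta_r\le V/(nr)$, each cell at level $j$ also satisfies

$$n\int_{C_{v,u}}q\,\delta_{r_j}^2\,dP_X\le\lambda2^j. \tag{A.7}$$

For $\omega=(\omega_1,\dots,\omega_V)$ with $\omega_v\in\{0,1\}^{2^{\bar J}}$, let $G_\omega$ be the union of the cells $C_{v,u}$ for which $u$ is a prefix of $\omega_v$. Let $\mathcal G$ be the class of all $G_\omega$. If $\bar J=0$, then $|\mathcal G|=2^V$.

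In general $\mathrm{VC}(\mathcal G)\le V$. Indeed, among $V+1$ shattered points, two would lie in cells $C_{v,u}$ and $C_{v,u'}$ of the same tree. If $u$ is a prefix of $u'$, no allocation contains the second point without the first. If neither is a prefix of the other, no allocation contains both.

*Step 3: the distributions.* On cells at level $j$, put $w=\min\{\delta_{r_j},1/8\}$. Then $\max\{\theta h,\delta_{r_j}/8\}\le w\le\delta_{r_j}$. Outside the cells, set $\tau_\omega=-h$. On the cells we use one of two models.

- Model I, used with $\theta=1$, sets $\tau_\omega=w$ on $G_\omega$ and $\tau_\omega=-w$ on the other cells. Then $W(G_\omega)=W_{FB}$.
- Model II sets $\tau_\omega=-h$ on $G_\omega$ and $\tau_\omega=-h-w$ on the other cells. By (A.6), $\int_Gh\,dP_X$ is the same for all $G\in\mathcal G$. So $G_\omega$ is optimal in $\mathcal G$, and $W_{FB}-W^*_{\mathcal G}=\int_{G_\omega}h\,dP_X\le\lambda\Sigma/\theta$.

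In both models $h\le|\tau_\omega|\le1/4$, and the regret of $G_{\omega'}$ is at least $\int_{G_{\omega'}\setminus G_\omega}w\,dP_X$. Paths with different first bits share no cell. By (A.6), this regret is therefore at least

$$\frac{\lambda\Sigma}{8V}\,\#\{v:\omega_v\text{ and }\omega'_v\text{ have different first bits}\}. \tag{A.8}$$

To define $P_\omega$, at each $x$ let the potential outcome of the more likely arm be zero, breaking ties in a fixed way. Let the other potential outcome take the values $\pm1/2$, with the mean that makes the treatment effect $\tau_\omega(x)$. Both of its values have probability in $[1/4,3/4]$. Draw $D$ independently of the potential outcomes given $X$.

*Step 4: the first bits cannot be learned.* Give $\omega$ the uniform prior. Fix $v$ and the paths in all other trees. Let $P_0$ be the distribution in which every cell of tree $v$ has its off-path effect. For $s\in\{0,1\}$, let $Q_s$ be the average of $P_\omega^n$ over the strings $\omega_v$ with first bit $s$.

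The ratio $dP_\omega/dP_0$ equals one off the path $\omega_v$. On a cell of that path it does not otherwise depend on $\omega_v$. Given $X$, it has mean one under $P_0$ and variance at most $\frac{16}3q(2w)^2\le22qw^2$. If the deepest common cell of two paths is at level $j$, then (A.7) gives

$$\Big(E_0\Big[\frac{dP_\omega}{dP_0}\frac{dP_{\omega'}}{dP_0}\Big]\Big)^n\le\exp\Big(22\lambda\sum_{l\le j}2^l\Big)\le\exp(44\lambda2^j).$$

Two independent paths with first bit $s$ share their cell at level $j$ with probability $2/N_j$. Hence

$$\chi^2(Q_s\,\|\,P_0^n)\le\sum_{j\ge0}\frac2{N_j}\big(\exp(44\lambda2^j)-1\big).$$

This series depends only on $\lambda$, and it tends to zero with $\lambda$ by dominated convergence. Choose a universal $\lambda_0\le1/2$ at which it is at most $1/4$.

For $\lambda\le\lambda_0$, each $Q_s$ is within $1/4$ of $P_0^n$ in total variation. So $Q_0$ and $Q_1$ are within $1/2$ of each other, and every rule gets the first bit of $\omega_v$ wrong with probability at least $1/4$. By (A.8), every rule has average regret at least $\lambda\Sigma/32$.

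*Step 5: choice of parameters.* Let $\rho=\Psi(V,h,a)>0$.

If $a\le\rho/2$, then $\Psi(V,h)\ge\rho/2$. Use Model I with $\theta=1$ and $\lambda=\lambda_0$. Then $\Sigma\ge\rho/16$.

If $a>\rho/2$, put $\theta=\rho/(2a)$. Then $\Psi(V,\theta h)\ge\rho-\theta a=\rho/2$, so again $\Sigma\ge\rho/16$. Use Model II, with $\lambda\le\lambda_0$ chosen so that $\lambda\Sigma=\lambda_0\rho/16$. Then $\lambda\Sigma/\theta\le a$.

In either case every $P_\omega$ lies in $\mathcal P(\mathcal G,h,a)$, and the minimax regret is at least $\lambda_0\rho/512$. The same argument with $\bar J=0$ and $\rho=\Phi(V,h,a)$ proves the second claim. ∎

**Proof of Proposition 3.2.** Take $M=1$. Under $P_t$, let $Y(0)=0$, and let $Y(1)=\pm1/2$ have mean $t/\sqrt n$ independently of $X$. The $o(n^{-1/2})$ requirement forces $P_{-1}^n(\hat G=\mathcal X)\to0$.

For fixed $t>0$ we have $\chi^2(P_t\|P_{-1})=O(1/n)$, so $dP_t^n/dP_{-1}^n$ has bounded second moment. By the Cauchy–Schwarz inequality, $P_t^n(\hat G=\mathcal X)\to0$. Thus $\sqrt n$ times the regret under $P_t$ tends to $t$. Since $t$ is arbitrary, maximum regret is not $O(n^{-1/2})$. ∎

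## Appendix B: Proofs for Section 4

Take $M=1$. The integrand in (3.3) vanishes for $r\ge1$. Hence, for $s,p>0$,

$$m(r)\le s^{1+p}r^{-p}\ \text{ for all }r\le1\quad\Longrightarrow\quad\Psi(d,h)\le(1+p)s. \tag{B.1}$$

**Proof of Corollary 4.1.** Take $h=\theta|\tau|$, and note that $\delta_r\le\epsilon/r$.

In case (i), $m(r)\le(\epsilon/r)^{1+\alpha}(\theta\eta)^{-\alpha}$. Let $s=\eta^{-\alpha/(2+\alpha)}\epsilon^{(1+\alpha)/(2+\alpha)}$. By (B.1), $\Psi(V_k,h)\le(2+\alpha)s\,\theta^{-\alpha/(2+\alpha)}$. Choose $\theta=\min\{1,(s/A_k)^{(2+\alpha)/(2+2\alpha)}\}$.

In case (ii), $m(r)=0$ for $r>\epsilon/(\theta\eta)$. With $s$ as in the statement,

$$\Psi(V_k,h)\le\int_0^{\epsilon/(\theta\eta)}\log_+(\epsilon/r^2)\,dr\le s/\theta.$$

Choose $\theta=\min\{1,\sqrt{s/A_k}\}$. ∎

**Proof of Corollary 4.2.** Take $h=|\tau|$, and write $y=\epsilon/r$ and $p=\gamma(1+\alpha)/(\alpha+\gamma)$. We have

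$$m(r)\le E\min\{1,y/q\}\le\int_0^1\min\{1,K(y/s)^\gamma\}\,ds.$$

If $\gamma<1$, this is at most $Ky^\gamma/(1-\gamma)$. If $\gamma=1$ and $r\le1$, it is at most $Ky(1+\log(1/\epsilon))$. If $\gamma>1$, then for any $s>0$,

$$m(r)\le sP(|\tau|\le s)+E[y/q;\ y/q>s]\le Ks^{1+\alpha}+\frac{K\gamma}{\gamma-1}y^\gamma s^{1-\gamma}.$$

At $s=y^{\gamma/(\alpha+\gamma)}$ this is a constant multiple of $y^p$. In each case (B.1) and Theorem 3.1 give the stated rate.

For the lower bound, let $X$ be uniform on $(0,1)$, $e(x)=x^{1/\gamma}/2$ and $h(x)=x^{1/\alpha}/8$. Both tail conditions hold whenever $|\tau|\ge h$. For $y\le1$ we have $h(x)\le\delta_r(x)$ for all $x\le x_y:=y^{\alpha\gamma/(\alpha+\gamma)}$. Hence

$$m(r)\ge\int_0^{x_y}\min\{1,yx^{-1/\gamma}\}\,dx.$$

Since $x_y\ge y^\gamma$, the integral is at least $\max\{y^\gamma,y^p\}$. When $\gamma=1$ it equals $y\big(1+\log(1/y)/(1+\alpha)\big)$. In the three cases, respectively, we therefore have $m(r)\ge r$ at

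$$r=\epsilon^{\gamma/(1+\gamma)},\qquad r=\sqrt{\epsilon\Big(1+\frac{\log(1/\epsilon)}{2+2\alpha}\Big)},\qquad r=\epsilon^{p/(1+p)}.$$

Since $m$ is nonincreasing, $\Psi(V_k,h)\ge\Phi(V_k,h)\ge r$. Theorem 3.3 with $a=0$ completes the proof. ∎
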